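\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pp}[1]{{#1}^{\{p\}}}

\begin{document}

\title{Restricted structures on arbitrary Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Poisson algebra in characteristic $p$ admits a restricted
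structure. Jacobson's criterion is sufficient when the K\"ahler differentials
are projective. In general there is one further obstruction, and it is nonzero
for the cone over a supersingular elliptic curve. We also prove that the
K\"ahler differentials of every restricted Poisson algebra form a restricted
Lie-Rinehart algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By a theorem of Jacobson, a Lie algebra in characteristic $p$ has a $p$-map as
soon as $\ad_x^p$ is inner for all $x$ in a basis \cite[V.7]{Ja}. In their work
on quantization, Bezrukavnikov and Kaledin \cite{BK} introduced restricted
Poisson algebras, whose $p$-map must also be compatible with the product. Bao,
Ye and Zhang \cite{BYZ} simplified the definition, proved an analogue of
Jacobson's theorem for polynomial algebras, and constructed a $p$-map on the
K\"ahler differentials when these form a free module. In this paper we treat
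both questions for arbitrary Poisson algebras.

We work over a field $\K$ of any characteristic $p>0$. For a commutative
$\K$-algebra $A$, we write $\Omega_A$ for $\Omega_{A/\K}$.

\begin{definition}
\label{def0.1}
Let $A$ be a Poisson algebra.
\begin{enumerate}
\item[(1)]
A \emph{weakly restricted structure} on $A$ is a $p$-map $x\mapsto\pp{x}$ on
the Lie algebra $(A,\{-,-\})$.
\item[(2)]
It is a \emph{restricted structure} if, for all $x,y\in A$,
\begin{align}
\pp{(x^2)}&=2x^p\pp{x} &&\text{when } p\geq 3,\label{E0.1.1}\tag{E0.1.1}\\
\pp{(xy)}&=x^2\pp{y}+y^2\pp{x}+xy\{x,y\} &&\text{when } p=2.
\label{E0.1.2}\tag{E0.1.2}
\end{align}
\item[(3)]
We call $A$ \emph{(weakly) restrictable} if it admits a (weakly) restricted
structure.
\end{enumerate}
\end{definition}

Condition \eqref{E0.1.1} is that of \cite{BYZ}. Condition \eqref{E0.1.2} is
used in \cite{BEL}, where it is credited to Petrogradsky and Shestakov.

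To our knowledge, Jacobson's criterion was known to imply restrictability for
two general classes of Poisson algebras. The first consists of the polynomial
algebras \cite[Theorem 6.1]{BYZ}. The second consists of the finitely generated
algebras with $\Omega_A$ locally free and a nondegenerate bracket
\cite[Theorems 1.11 and 1.12]{BK}. Our first result contains both.
Let $Z(A)$ be the Poisson center. The symbol $F_*$ indicates that $a\in A$
acts through multiplication by $a^p$.

\begin{theorem}[Theorem \ref{thm3.2}]
\label{thm0.2}
Let $A$ be a Poisson algebra such that $\ad_x^p$ is inner for every $x$ in a
generating set of the commutative algebra $A$.
\begin{enumerate}
\item[(1)] $A$ is weakly restrictable.
\item[(2)] There is a canonical class $o(A)\in\Ext^1_A(\Omega_A,F_*Z(A))$,
and $A$ is restrictable if and only if $o(A)=0$.
\item[(3)] If $\Omega_A$ is projective, then $A$ is restrictable.
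\end{enumerate}
\end{theorem}

Part (3) applies to any bracket on a smooth algebra, a field, or a
$p$-truncated polynomial algebra. For instance, a smooth affine Poisson variety
with a weakly central quantization in the sense of \cite{Ti} is weakly
restrictable by \cite[Section 1]{Ti}, and hence is restrictable. In terms of
generators and relations, the obstruction becomes a system of equations. When
there are no relations, the next theorem is \cite[Theorem 6.1]{BYZ}.

\begin{theorem}[Theorem \ref{thm3.3}]
\label{thm0.3}
Let $A=\K[x_i\mid i\in I]/(g_r\mid r\in R)$ be a Poisson algebra and let
$\gamma_i\in A$. There is a restricted structure with $\pp{x_i}=\gamma_i$ for
all $i$ if and only if
\[
\ad_{\gamma_i}=\ad_{x_i}^p\quad (i\in I),\qquad
\sum_i(\partial_ig_r)^p\gamma_i+\Psi[g_r]=0\quad (r\in R).
\]
Here $\Psi[g_r]\in A$ is given explicitly in terms of the bracket by
\eqref{E3.2.2}.
\end{theorem}

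The second topic is the Lie-Rinehart algebra $(A,\Omega_A)$. It was shown to be
restricted, for $A$ restricted and $\Omega_A$ free, in \cite[Theorem 0.5]{BYZ}
for $p\geq3$ and in \cite{BEL} for $p=2$. We remove the freeness hypothesis and
give a closed formula for the $p$-map. Below, $\LL_\alpha$ is the Lie
derivative along the anchor of $\alpha$.

\begin{theorem}[Corollary \ref{cor4.2}]
\label{thm0.4}
Let $A$ be any restricted Poisson algebra. Then $(A,\Omega_A)$ has a unique
restricted Lie-Rinehart structure with $(\dd u)^{[p]}=\dd(\pp{u})$. It is given
by
\[
\alpha^{[p]}=\LL_\alpha^{p-1}(\alpha)+\dd\, q(\alpha),
\]
where $q\colon\Omega_A\to A$ is a canonical map satisfying $q(\dd u)=\pp{u}$.
\end{theorem}

One would like to drop projectivity from Theorem \ref{thm0.2}(3) as well. This
is impossible in every characteristic, and projectivity cannot even be weakened
to flatness.

\begin{theorem}[Theorems \ref{thm5.2}, \ref{thm6.2} and \ref{thm6.3}]
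\label{thm0.5}
Over every field of positive characteristic there are weakly restrictable
Poisson algebras of each of the following kinds that are not restrictable.
\begin{enumerate}
\item[(1)] A normal graded surface, namely the cone over a supersingular plane
cubic. Its K\"ahler differentials do admit a restricted Lie-Rinehart structure.
\item[(2)] A finite-dimensional algebra that embeds in no restricted Poisson
algebra. Its K\"ahler differentials admit no restricted Lie-Rinehart structure.
\item[(3)] An increasing union of polynomial Poisson algebras. Its K\"ahler
differentials are flat.
\end{enumerate}
\end{theorem}

All of the proofs use one construction. We attach to $A$ an extension of
$A$-modules
\[
0\to F_*A\to E(A)\to\Omega_A\to 0
\]
and show that restricted structures are certain splittings of it. The
ingredients are Hochschild's formula \cite{Ho} and Huebschmann's extension of
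$\Omega_A$ by the Poisson $2$-form \cite{Hu}. The idea of encoding a nonadditive
operation as a section is modelled on Joyal's treatment of $\delta$-rings
\cite{Jo}. In the symplectic case, restricted structures have a description by
primitives of the symplectic form \cite{BK,BKTV}, and the map $q$ may be viewed
as a substitute for such a primitive.

Section 1 concerns Lie-Rinehart algebras, and Section 2 constructs $E(A)$.
Section 3 proves the existence theorems and extends them to schemes. Section 4
proves Theorem \ref{thm0.4}. The counterexamples occupy Sections 5 and 6.
References to \cite{BYZ} use the numbering of its arXiv version of July 2016.

\section{Restricted Lie-Rinehart algebras}

We begin with two classical identities. For elements $X,Y$ of a Lie algebra,
put
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\Lambda(X,Y)=\sum_{i=1}^{p-1}\frac{s_i}{i},\qquad\text{where}\qquad
\ad_{tX+Y}^{p-1}(X)=\sum_{i=1}^{p-1}s_it^{i-1}.
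\end{equation}
Note that $\Lambda(X,Y)=0$ if $[X,Y]=0$. In any associative algebra $V$ we have
$\ad_\xi^p=\ad_{\xi^p}$ and Jacobson's formula \cite[V.7]{Ja}
\begin{equation}
\label{E1.0.2}\tag{E1.0.2}
(\xi+\eta)^p=\xi^p+\eta^p+\Lambda(\xi,\eta).
\end{equation}
If $A\subseteq V$ is a commutative subalgebra and $[\xi,-]$ restricts to a
derivation $\delta$ of $A$, then Hochschild's formula \cite[Lemma 1]{Ho} says
that
\begin{equation}
\label{E1.0.3}\tag{E1.0.3}
(a\xi)^p=a^p\xi^p+(a\delta)^{p-1}(a)\,\xi\qquad(a\in A).
\end{equation}
A $p$-map on a Lie algebra is a map $X\mapsto X^{[p]}$ with
$\ad_{X^{[p]}}=\ad_X^p$, $(\lambda X)^{[p]}=\lambda^pX^{[p]}$ for
$\lambda\in\K$, and $(X+Y)^{[p]}=X^{[p]}+Y^{[p]}+\Lambda(X,Y)$.

A Lie-Rinehart algebra $(A,L)$ consists of a commutative algebra $A$, a Lie
algebra $L$ that is also an $A$-module, and an $A$-linear Lie homomorphism
$L\to\Der_\K(A)$, $X\mapsto X^\sharp$, such that
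$[X,aY]=a[X,Y]+X^\sharp(a)Y$. The map $X\mapsto X^\sharp$ is the anchor.

\begin{definition}\cite[Definition 1.7]{Do}
\label{def1.1}
A \emph{restricted structure} on $(A,L)$ is a $p$-map on $L$ such that, for all
$a\in A$ and $X\in L$,
\[
(X^{[p]})^\sharp=(X^\sharp)^p,\qquad
(aX)^{[p]}=a^pX^{[p]}+(aX^\sharp)^{p-1}(a)X.
\]
\end{definition}

These axioms can be read as the linearity of a map.

\begin{definition}
\label{def1.2}
Let $T(L)$ be the set $L\times L$ with the operations
\begin{align*}
(X,Y)+(X',Y')&=(X+X',\;Y+Y'+\Lambda(X,X')),\\
a\cdot(X,Y)&=(aX,\;a^pY+(aX^\sharp)^{p-1}(a)X).
\end{align*}
Put $\theta(X,Y)=(X^\sharp)^p-Y^\sharp$ and $\theta'(X,Y)=\ad_X^p-\ad_Y$. Let
$T_0(L)$ be the subset on which both $\theta$ and $\theta'$ vanish.
\end{definition}

\begin{lemma}
\label{lem1.3}
For every Lie-Rinehart algebra $(A,L)$, the set $T(L)$ is an $A$-module, and
the maps $\theta\colon T(L)\to F_*\Der_\K(A)$ and
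$\theta'\colon T(L)\to F_*\End_\K(L)$ are $A$-linear. In particular, $T_0(L)$
is a submodule.
\end{lemma}

\begin{proof}
Let $U(L)$ be the enveloping algebra of $L$ as a Lie algebra over $\K$. Let
$V=A\otimes_\K U(L)$ be the smash product, in which $Xa-aX=X^\sharp(a)$ for
$X\in L$ and $a\in A$. By the Poincar\'e-Birkhoff-Witt theorem,
$\widetilde L=A\otimes_\K L$ is a subspace of $V$. It is a Lie-Rinehart algebra
under the commutator, with $\xi^\sharp(a)=[\xi,a]$. Multiplication
$\widetilde L\to L$ is a surjective homomorphism of Lie-Rinehart algebras.

Consider the injective map
\[
T(\widetilde L)\to\widetilde L\oplus F_*V,\qquad
(\xi,\eta)\mapsto(\xi,\xi^p-\eta).
\]
It preserves sums by \eqref{E1.0.2}, and it preserves the action of $A$ by
\eqref{E1.0.3}. Its target is an $A$-module, so $T(\widetilde L)$ is an
$A$-module. The surjection $T(\widetilde L)\to T(L)$ preserves both operations.
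Hence $T(L)$ is an $A$-module too.

The maps $\theta$ and $\theta'$ are additive by \eqref{E1.0.2}. Formula
\eqref{E1.0.3} in $\End_\K(A)$ gives $\theta(a\cdot e)=a^p\theta(e)$. For
$\theta'$, let $(\xi_1,\eta_1)=a\cdot(\xi,\eta)$ in $T(\widetilde L)$. Then
$\xi_1^p-\eta_1=a^p(\xi^p-\eta)$, and $a^p$ is central in $V$. Taking the
commutator with $\zeta\in\widetilde L$ gives
\[
(\ad_{\xi_1}^p-\ad_{\eta_1})(\zeta)=a^p(\ad_\xi^p-\ad_\eta)(\zeta).
\]
This identity in $\widetilde L$ descends to $L$.
\end{proof}

Put $Z(L)=\{Y\in L\mid Y^\sharp=0,\ \ad_Y=0\}$. The first projection gives an
exact sequence
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
0\to F_*Z(L)\to T_0(L)\to L.
\end{equation}

\begin{proposition}
\label{pro1.4}
A map $X\mapsto X^{[p]}$ is a restricted structure on $(A,L)$ if and only if
$X\mapsto(X,X^{[p]})$ is an $A$-linear map $L\to T_0(L)$.
\end{proposition}

\begin{proof}
Additivity is the formula for $(X+Y)^{[p]}$. Compatibility with the action of
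$A$ is the formula for $(aX)^{[p]}$, which includes the case $a\in\K$. The two
remaining axioms say that the values lie in $T_0(L)$.
\end{proof}

In particular, if $L$ is projective and the image of $T_0(L)\to L$ contains a
generating set, then $(A,L)$ has a restricted structure. For free modules this
is due to Dokas \cite[Proposition 2.2]{Do}.

\section{An extension of the K\"ahler differentials}

In this section $A$ is an arbitrary Poisson algebra. Recall from \cite{Hu} that
$(A,\Omega_A)$ is a Lie-Rinehart algebra, with
\[
(a\,\dd f)^\sharp=a\ad_f,\qquad
[a\,\dd f,b\,\dd g]=a\{f,b\}\dd g+b\{a,g\}\dd f+ab\,\dd\{f,g\},
\]
and that $\pi(a\,\dd f,b\,\dd g)=ab\{f,g\}$ defines an alternating
$A$-bilinear form on $\Omega_A$. A derivation $\xi$ of $A$ acts on $\Omega_A$
by $\LL_\xi(b\,\dd g)=\xi(b)\dd g+b\,\dd\xi(g)$. The map $\xi\mapsto\LL_\xi$
preserves brackets, and $\LL_\xi^p=\LL_{\xi^p}$ by the binomial formula. Write
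$\LL_\alpha$ for $\LL_{\alpha^\sharp}$. Evaluating on $a\,\dd f$ and
$b\,\dd g$, one finds
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
[\alpha,\beta]=\LL_\alpha\beta-\LL_\beta\alpha-\dd\pi(\alpha,\beta),
\qquad [\dd f,\beta]=\LL_{\dd f}\beta.
\end{equation}

Let $J=A\oplus\Omega_A$, with anchor $(a,\alpha)^\sharp=\alpha^\sharp$ and
bracket
\[
[(a,\alpha),(b,\beta)]
=\big(\alpha^\sharp(b)-\beta^\sharp(a)-\pi(\alpha,\beta),\;[\alpha,\beta]\big).
\]
Up to sign, this is the extension considered in \cite{Hu}. We include the short
proof of the following fact.

\begin{lemma}
\label{lem2.1}
$(A,J)$ is a Lie-Rinehart algebra.
\end{lemma}

\begin{proof}
The bracket is alternating, satisfies the Leibniz rule, and is preserved by the
anchor. Therefore its Jacobiator is $A$-trilinear. The map $f\mapsto(f,\dd f)$
preserves brackets, so the Jacobiator vanishes on its image. This image
generates the $A$-module $J$.
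\end{proof}

\begin{definition}
\label{def2.2}
For $\alpha,\beta\in\Omega_A$, define $\Psi(\alpha,\beta)\in A$ by the equation
\[
\Lambda\big((0,\alpha),(0,\beta)\big)
=\big(\Psi(\alpha,\beta),\Lambda(\alpha,\beta)\big)\quad\text{in } J.
\]
Let $E(A)$ be the set $\Omega_A\times A$ with the operations
\[
(\alpha,u)+(\beta,v)=(\alpha+\beta,\;u+v+\Psi(\alpha,\beta)),\qquad
a\cdot(\alpha,u)=(a\alpha,a^pu).
\]
\end{definition}

When $p=2$ we have $\Psi=\pi$. A Poisson homomorphism $A\to A'$ preserves all
of the structures above, so it induces a map $E(A)\to E(A')$ compatible with
the operations.

\begin{lemma}
\label{lem2.3}
\begin{enumerate}
\item[(1)] $E(A)$ is an $A$-module, and
$0\to F_*A\to E(A)\to\Omega_A\to0$ is exact.
\item[(2)] $\Psi(\dd f,\dd g)=\Lambda(f,g)$ for all $f,g\in A$.
\item[(3)] If $a,b,f,g$ Poisson commute with each other, then
$\Psi(a\,\dd f,b\,\dd g)=0$.
\end{enumerate}
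\end{lemma}

\begin{proof}
(1) The pairs $(X,Y)\in T(J)$ with $X\in0\oplus\Omega_A$ form a submodule $T'$.
The map
\[
T'\to E(A),\qquad \big((0,\alpha),(u,\beta)\big)\mapsto(\alpha,u)
\]
is surjective and preserves sums. It preserves the action of $A$ because the
term $(aX^\sharp)^{p-1}(a)X$ has no component in $A$. So $E(A)$ is a module,
and exactness is clear.

(2) Extend scalars to $\K[t]$ and put $w=tf+g$. We have
\[
[(0,\dd w),(a,\dd b)]=(\{w,a\}-\{w,b\},\;\dd\{w,b\}).
\]
By induction,
$\ad_{(0,\dd w)}^m(0,\dd f)=(-m\ad_w^m(f),\;\dd\ad_w^m(f))$. For $m=p-1$ the
first component is $\ad_w^{p-1}(f)$. Now apply \eqref{E1.0.1}.

(3) The elements $(0,a\,\dd f)$ and $(0,b\,\dd g)$ commute in $J$.
\end{proof}

The next proposition connects $E(A)$ with the construction of Section 1.

\begin{proposition}
\label{pro2.4}
Put $\kappa(\alpha)=\LL_\alpha^{p-1}(\alpha)$. The map
\[
\nu\colon E(A)\to T(\Omega_A),\qquad
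\nu(\alpha,u)=(\alpha,\kappa(\alpha)+\dd u),
\]
is $A$-linear. Moreover, $\nu(\dd f,u)=(\dd f,\dd u)$ for all $f,u\in A$.
\end{proposition}

\begin{proof}
For $(a,\alpha)\in J$, define an operator on $\Omega_A\oplus\K$ by
\[
\rho(a,\alpha)(\omega,\lambda)
=(\LL_\alpha\omega+\lambda(\alpha-\dd a),\;0).
\]
By \eqref{E2.0.1},
\[
\LL_\alpha(\beta-\dd b)-\LL_\beta(\alpha-\dd a)
=[\alpha,\beta]-\dd\big(\alpha^\sharp(b)-\beta^\sharp(a)-\pi(\alpha,\beta)\big).
\]
So $\rho$ is a representation of the Lie algebra $J$. We have
$\rho(0,\alpha)^p(0,1)=(\kappa(\alpha),0)$. Apply \eqref{E1.0.2} to
$\rho(0,\alpha)$ and $\rho(0,\beta)$, and evaluate at $(0,1)$. This gives
\[
\kappa(\alpha+\beta)-\kappa(\alpha)-\kappa(\beta)
=\Lambda(\alpha,\beta)-\dd\Psi(\alpha,\beta),
\]
which says that $\nu$ is additive.

It now suffices to check $\nu(a\cdot e)=a\cdot\nu(e)$ for $e=(0,u)$ and
$e=(b\,\dd f,0)$, since these elements generate $E(A)$ as an abelian group. The
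first case holds because $\dd(a^pu)=a^p\dd u$. For the second, note that
$\LL_{b\,\dd f}(c\,\dd f)=b\{f,c\}\dd f$ for all $c\in A$. Hence
$\kappa(b\,\dd f)=(b\ad_f)^{p-1}(b)\,\dd f$, that is,
\[
\nu(b\,\dd f,0)=b\cdot(\dd f,0)\quad\text{in } T(\Omega_A).
\]
Since $T(\Omega_A)$ is a module, it follows that
$\nu(ab\,\dd f,0)=a\cdot\nu(b\,\dd f,0)$. Taking $b=1$ shows that
$\kappa(\dd f)=0$, which gives the last assertion.
\end{proof}

\begin{definition}
\label{def2.5}
Let $E_0(A)$ be the kernel of the $A$-linear map $\theta\circ\nu$. Thus
\[
E_0(A)=\{(\alpha,u)\mid \kappa(\alpha)^\sharp+\ad_u=(\alpha^\sharp)^p\}.
\]
\end{definition}

By Proposition \ref{pro2.4},
\begin{equation}
\label{E2.5.1}\tag{E2.5.1}
(\dd f,u)\in E_0(A)\iff\ad_u=\ad_f^p.
\end{equation}
Taking $f=0$, we obtain an exact sequence of $A$-modules
\begin{equation}
\label{E2.5.2}\tag{E2.5.2}
0\to F_*Z(A)\to E_0(A)\to\Omega_A.
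\end{equation}

\section{Existence of restricted Poisson structures}

For any map $\tau\colon A\to A$, define $D_\tau\colon A\to E(A)$ by
$D_\tau(f)=(\dd f,\tau(f))$.

\begin{theorem}
\label{thm3.1}
Let $A$ be a Poisson algebra.
\begin{enumerate}
\item[(1)] $\tau$ is a weakly restricted structure if and only if $D_\tau$ is a
$\K$-linear map into $E_0(A)$.
\item[(2)] $\tau$ is a restricted structure if and only if $D_\tau$ is a
$\K$-linear derivation into $E_0(A)$.
\item[(3)] Restricted structures on $A$ correspond bijectively to $A$-linear
sections $\sigma$ of $E_0(A)\to\Omega_A$. If
$\sigma(\alpha)=(\alpha,q(\alpha))$, then $\pp{f}=q(\dd f)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem2.3}(2), $D_\tau$ is additive if and only if
$\tau(f+g)=\tau(f)+\tau(g)+\Lambda(f,g)$. It commutes with scalars if and only
if $\tau(\lambda f)=\lambda^p\tau(f)$. The remaining axiom is \eqref{E2.5.1}.

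(2) Assume that the conditions in (1) hold. If $p\geq3$, then
\[
2x\cdot D_\tau(x)=(\dd(x^2),\;2x^p\tau(x)).
\]
So \eqref{E0.1.1} says that $D_\tau(x^2)=2x\cdot D_\tau(x)$. By polarization,
this is equivalent to the Leibniz rule. If $p=2$, then $\Psi=\pi$, so
\[
x\cdot D_\tau(y)+y\cdot D_\tau(x)
=(\dd(xy),\;x^2\tau(y)+y^2\tau(x)+xy\{x,y\}).
\]
Thus the Leibniz rule is \eqref{E0.1.2}.

(3) This follows from (2) and the universal property of $\Omega_A$.
\end{proof}

\begin{theorem}
\label{thm3.2}
For a Poisson algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a subset $S\subseteq A$ such that the $\dd x$ with $x\in S$
generate $\Omega_A$, and $\ad_x^p$ is inner for every $x\in S$.
\item[(b)] The map $E_0(A)\to\Omega_A$ is surjective.
\item[(c)] $A$ is weakly restrictable.
\end{enumerate}
When they hold, let $o(A)\in\Ext^1_A(\Omega_A,F_*Z(A))$ be the class of
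\eqref{E2.5.2}. Then $A$ is restrictable if and only if $o(A)=0$. In
particular, $A$ is restrictable if $\Omega_A$ is projective.
\end{theorem}

\begin{proof}
If (a) holds, then the image of $E_0(A)\to\Omega_A$ contains a generating set
by \eqref{E2.5.1}, so (b) holds. If (b) holds, then the map of vector spaces
$\dd\colon A\to\Omega_A$ has a $\K$-linear lift to $E_0(A)$, and Theorem
\ref{thm3.1}(1) gives (c). If (c) holds, then (a) holds with $S=A$. The
remaining assertions follow from Theorem \ref{thm3.1}(3).
\end{proof}

Two sections differ by an element of $\Hom_A(\Omega_A,F_*Z(A))$. This recovers
the fact that a restricted structure is unique up to a Frobenius derivation
\cite{BK}, \cite[Proposition 5.4]{BYZ}.

Now let $x_i$, for $i\in I$, be elements of $A$, and let $g$ be a polynomial in
variables indexed by $I$. We evaluate $g$ and its partial derivatives at the
$x_i$. Define $\Psi[g]\in A$ by
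\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\sum_i\partial_ig\cdot(\dd x_i,0)=(\dd g,\Psi[g])\quad\text{in } E(A).
\end{equation}
For any total order on $I$, this means that
\begin{equation}
\label{E3.2.2}\tag{E3.2.2}
\Psi[g]=\sum_j\Psi\Big(\sum_{i<j}\partial_ig\,\dd x_i,\;
\partial_jg\,\dd x_j\Big).
\end{equation}
Since $(\dd x_i,\gamma_i)=(\dd x_i,0)+(0,\gamma_i)$, we have
\begin{equation}
\label{E3.2.3}\tag{E3.2.3}
\sum_i\partial_ig\cdot(\dd x_i,\gamma_i)
=\Big(\dd g,\;\sum_i(\partial_ig)^p\gamma_i+\Psi[g]\Big)
\end{equation}
for any $\gamma_i\in A$. If $A$ is restricted, then Theorem \ref{thm3.1}(2)
yields the chain rule
\begin{equation}
\label{E3.2.4}\tag{E3.2.4}
\pp{g}=\sum_i(\partial_ig)^p\pp{x_i}+\Psi[g].
\end{equation}

\begin{theorem}
\label{thm3.3}
Let $A=\K[x_i\mid i\in I]/(g_r\mid r\in R)$ be a Poisson algebra and let
$\gamma_i\in A$. There is a restricted structure with $\pp{x_i}=\gamma_i$ for
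all $i$ if and only if $\ad_{\gamma_i}=\ad_{x_i}^p$ for all $i$ and
\[
\sum_i(\partial_ig_r)^p\gamma_i+\Psi[g_r]=0\quad\text{for all } r.
\]
It is then unique and is given by \eqref{E3.2.4}.
\end{theorem}

\begin{proof}
The module $\Omega_A$ has generators $\dd x_i$ and relations
$\sum_i\partial_ig_r\,\dd x_i=0$. So a section with
$\dd x_i\mapsto(\dd x_i,\gamma_i)$ exists if and only if these elements lie in
$E_0(A)$ and satisfy the same relations. Apply \eqref{E2.5.1}, \eqref{E3.2.3}
and Theorem \ref{thm3.1}(3).
\end{proof}

\begin{example}
\begin{enumerate}
\item[(1)] A relation $x_i^p-\lambda_i$ with $\lambda_i\in\K$ has zero partial
derivatives, so it imposes no condition. This contains the theorem on truncated
symmetric algebras in \cite[Theorem 6.5]{BYZ}.
\item[(2)] Let $A=\K[x,y]$ with $\{x,y\}=1$. For every $p$, the restricted
structure with $\pp{x}=\pp{y}=0$ is $\pp{f}=\Psi(f_x\dd x,f_y\dd y)$. For $p=3$
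this expands to $f_x^2f_{yy}+f_y^2f_{xx}+f_xf_yf_{xy}$, the formula in
\cite[Example 4.8]{BYZ}.
\end{enumerate}
\end{example}

We next consider localization. The analogue of part (1) below for restricted
Lie-Rinehart algebras is treated in \cite{Sc}.

\begin{corollary}
\label{cor3.5}
Let $A$ be a Poisson algebra.
\begin{enumerate}
\item[(1)] A restricted structure on $A$ extends uniquely to any localization
$S^{-1}A$, compatibly with the maps $q$.
\item[(2)] If $A$ is finitely generated, then $A$ is restrictable if and only
if $A_\fm$ is restrictable for every maximal ideal $\fm$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A derivation of $S^{-1}A$ that vanishes on the image of $A$ is zero. Hence
$E(A)\to E(S^{-1}A)$ maps $E_0(A)$ into $E_0(S^{-1}A)$. The composite
$\Omega_A\to E_0(A)\to E_0(S^{-1}A)$ extends uniquely to
$S^{-1}\Omega_A=\Omega_{S^{-1}A}$, and the extension is a section.

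(2) The functor $F_*$ commutes with localization, so
$E(A)_\fm\cong E(A_\fm)$ by Lemma \ref{lem2.3}(1). Since $\Omega_A$ is finitely
presented, $\Der_\K(A)$ also commutes with localization. Therefore
$E_0(A)_\fm\cong E_0(A_\fm)$. For the same reason, the map
$\Hom_A(\Omega_A,E_0(A))\to\Hom_A(\Omega_A,\Omega_A)$ commutes with
localization. So the identity lies in its image if and only if it does so at
every $\fm$.
\end{proof}

The following corollary is a counterpart of \cite[Theorem 1.12]{BK} for schemes
that need be neither smooth nor symplectic.

\begin{corollary}
Let $X$ be a Poisson scheme over $\K$, and let
$\mathcal Z\subseteq\mathcal O_X$ be its sheaf of Poisson centers. Suppose that
$\ad_f^p$ is locally inner for every local section $f$. Then there is a
canonical class in $\Ext^1_{\mathcal O_X}(\Omega_X,F_*\mathcal Z)$ that
vanishes if and only if the sheaf $\mathcal O_X$ has a restricted structure.
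\end{corollary}

\begin{proof}
The operations in Definition \ref{def2.2} commute with restriction between
affine open sets, and the condition in Definition \ref{def2.5} is local. So we
obtain a sheaf of $\mathcal O_X$-modules $\mathcal E_0$ and an exact sequence
$0\to F_*\mathcal Z\to\mathcal E_0\to\Omega_X$. The last map is an epimorphism
by \eqref{E2.5.1}. By Theorem \ref{thm3.1}, its sections are the restricted
structures on $\mathcal O_X$.
\end{proof}

\section{The $p$-map on K\"ahler differentials}

Let $\tau$ be a weakly restricted structure on $A$. Define its \emph{defect} by
\[
\Delta_\tau(x,y)=\tau(xy)-x^p\tau(y)-y^p\tau(x)-\Psi(x\,\dd y,y\,\dd x).
\]
Then
\begin{equation}
\label{E4.0.1}\tag{E4.0.1}
D_\tau(xy)-x\cdot D_\tau(y)-y\cdot D_\tau(x)=(0,\Delta_\tau(x,y)).
\end{equation}
By Theorem \ref{thm3.1}, the defect takes values in $Z(A)$, and it vanishes if
and only if $\tau$ is a restricted structure.

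\begin{theorem}
\label{thm4.1}
Let $\tau$ be a weakly restricted structure on a Poisson algebra $A$.
\begin{enumerate}
\item[(1)] There is a restricted structure on $(A,\Omega_A)$ with
$(\dd u)^{[p]}=\dd\tau(u)$ for all $u$ if and only if $\dd\Delta_\tau(x,y)=0$
for all $x,y\in A$. It is then unique.
\item[(2)] There is some restricted structure on $(A,\Omega_A)$ if and only if
$o(A)$ maps to zero in $\Ext^1_A(\Omega_A,F_*Z(\Omega_A))$ under
$\dd\colon Z(A)\to Z(\Omega_A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\ad_u=\ad_f^p$. By \eqref{E2.0.1},
\[
\ad_{\dd f}^p=\LL_{\ad_f}^p=\LL_{\ad_f^p}=\LL_{\ad_u}=\ad_{\dd u}.
\]
So $\nu(\dd f,u)=(\dd f,\dd u)$ lies in $T_0(\Omega_A)$. The elements
$(\dd f,u)$ of this kind generate $E_0(A)$, because they include $F_*Z(A)$ and
a lift of every $\dd f$. Hence $\nu$ maps $E_0(A)$ into $T_0(\Omega_A)$.

(1) By Proposition \ref{pro1.4}, the required structure exists if and only if
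the $\K$-linear map
\[
\nu D_\tau\colon A\to T_0(\Omega_A),\qquad u\mapsto(\dd u,\dd\tau(u)),
\]
factors through an $A$-linear map on $\Omega_A$. This happens if and only if
$\nu D_\tau$ is a derivation, and the factorization is then unique. Applying
$\nu$ to \eqref{E4.0.1} shows that $\nu D_\tau$ is a derivation if and only if
$\dd\Delta_\tau=0$.

(2) The map $\nu$ is a morphism from \eqref{E2.5.2} to \eqref{E1.3.1}. It
induces the identity on $\Omega_A$ and $\dd$ on the kernels. So \eqref{E1.3.1}
is a short exact sequence whose class is the image of $o(A)$. Apply Proposition
\ref{pro1.4}.
\end{proof}

\begin{corollary}
\label{cor4.2}
Let $A$ be a restricted Poisson algebra, and let $q$ be as in Theorem
\ref{thm3.1}(3). Then $(A,\Omega_A)$ has a unique restricted structure with
$(\dd u)^{[p]}=\dd(\pp{u})$, namely
$\alpha^{[p]}=\LL_\alpha^{p-1}(\alpha)+\dd\,q(\alpha)$. In particular,
\[
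(x\,\dd u)^{[p]}=x^p\dd(\pp{u})+(x\ad_u)^{p-1}(x)\,\dd u.
\]
\end{corollary}

\begin{proof}
The defect is zero, so Theorem \ref{thm4.1}(1) applies. The corresponding
section is $\nu\circ\sigma$.
\end{proof}

\begin{remark}
In \cite[Theorem 8.2]{BYZ}, unlike \cite[Theorem 0.5]{BYZ}, the last formula is
stated for weakly restricted algebras with $\Omega_A$ free. In that generality
the condition $\dd\Delta_\tau=0$ is needed. For example, $\K[x]$ with the zero
bracket has a $p$-map with $\tau(1)=x$, and the formula would give
$(\dd1)^{[p]}=\dd x\neq0$. By Theorem \ref{thm3.2}, when $\Omega_A$ is
projective one can always change $\tau$ so that the formula holds.
\end{remark}

\section{Cones over elliptic curves}

Let $f\in\K[x,y,z]$ be a cubic form that defines a smooth curve
$\Gamma\subset\mathbb P^2$. Give $A=\K[x,y,z]/(f)$ the Jacobian bracket
\[
\{x,y\}=f_z,\qquad\{y,z\}=f_x,\qquad\{z,x\}=f_y.
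\]
Then $A$ is a graded domain with $\{A_i,A_j\}\subseteq A_{i+j}$. It is a
hypersurface of dimension two whose only singular point is the vertex, so it is
normal. Let $K$ be its field of fractions, and let $\Sigma$ be the set of
nonzero elements among $f_x,f_y,f_z$. These vanish simultaneously only at the
vertex, so normality gives
\begin{equation}
\label{E5.0.1}\tag{E5.0.1}
A=\bigcap_{s\in\Sigma}A[s^{-1}].
\end{equation}

The regular vector fields on $\Gamma$ form a one-dimensional space. If $\delta$
spans it, then $\delta^p=c\,\delta$ for some $c\in\K$. This scalar is the Hasse
invariant, and $\Gamma$ is supersingular exactly when $c=0$
\cite[Section 12.4]{KM}. Supersingular elliptic curves exist over
$\mathbb F_p$ for every $p$ \cite[Theorem 4.1]{Wa}, and hence over $\K$.

\begin{lemma}
\label{lem5.1}
The maps $\Omega_A\to\Omega_K$ and $\sharp\colon\Omega_K\to\Der_\K(K)$ are
injective.
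\end{lemma}

\begin{proof}
We have $\Omega_A=A^3/A(f_x,f_y,f_z)$. A vector in $A^3$ that maps to zero in
$\Omega_K$ equals $b(f_x,f_y,f_z)$ for some $b\in K$, and $b\in A$ by
\eqref{E5.0.1}. For the second map, we may assume that $f_z\neq0$. Then $\dd x$
and $\dd y$ span $\Omega_K$, and $(a\,\dd x+b\,\dd y)^\sharp$ sends $x$ to
$-bf_z$ and $y$ to $af_z$.
\end{proof}

\begin{theorem}
\label{thm5.2}
Let $A$ be as above.
\begin{enumerate}
\item[(1)] $A$ is weakly restrictable if and only if $\Gamma$ is supersingular.
In that case $(A,\Omega_A)$ has a restricted structure.
\item[(2)] $A$ is never restrictable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $y'=y/x$, $z'=z/x$ and $\phi=f(1,y',z')$, so that $K=\K(\Gamma)(x)$.
The derivation $\delta=\phi_{z'}\partial_{y'}-\phi_{y'}\partial_{z'}$ of
$\K(\Gamma)$ is dual to the standard nowhere vanishing differential on a plane
cubic. So it spans the regular vector fields on $\Gamma$. Extend it to $K$ by
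$\delta(x)=0$. Since $\{x,y'\}=x\phi_{z'}$ and $\{x,z'\}=-x\phi_{y'}$, we have
$\ad_x=x\delta$. Therefore
\[
\ad_x^p=x^p\delta^p=c\,x^{p-1}\ad_x.
\]

If $c=0$, then $\ad_x^p=0$, and by symmetry $\ad_y^p=\ad_z^p=0$. So $A$ is
weakly restrictable by Theorem \ref{thm3.2}. Lemma \ref{lem5.1} shows that
$\dd Z(A)=0$, so Theorem \ref{thm4.1}(1) gives a restricted structure on
$(A,\Omega_A)$.

Conversely, suppose that $\ad_x^p=\ad_g$. By Lemma \ref{lem5.1},
$\dd g=c\,x^{p-1}\dd x$. The derivation $\partial=\partial/\partial x$ of
$\K(\Gamma)(x)$ satisfies $\partial^p=0$ and $\partial g=c\,x^{p-1}$. Hence
$0=\partial^pg=(p-1)!\,c$, and $c=0$.

(2) Let $\varepsilon$ be the Euler derivation, which fixes $x$, $y$ and $z$.
Then $\varepsilon^p=\varepsilon$. For $s\in\Sigma$, define
$\eta_s\in\Omega_{A[s^{-1}]}$ by
\[
\eta_{f_z}=\frac{y\,\dd x-x\,\dd y}{f_z},\qquad
\eta_{f_x}=\frac{z\,\dd y-y\,\dd z}{f_x},\qquad
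\eta_{f_y}=\frac{x\,\dd z-z\,\dd x}{f_y}.
\]
The relation $xf_x+yf_y+zf_z=3f=0$ in $A$ gives $\eta_s^\sharp=\varepsilon$. By
Lemma \ref{lem5.1}, all the $\eta_s$ have the same image $\eta\in\Omega_K$.
This form is homogeneous of degree zero. So $\LL_\varepsilon\eta=0$, and
therefore $\kappa(\eta)=0$.

Suppose that $A$ has a restricted structure. Extend it to each $A[s^{-1}]$ and
to $K$ by Corollary \ref{cor3.5}(1), and put $g=q(\eta)\in K$. Then
$g=q(\eta_s)\in A[s^{-1}]$ for every $s\in\Sigma$, so $g\in A$ by
\eqref{E5.0.1}. Since $(\eta,g)\in E_0(K)$,
\[
\ad_g=(\eta^\sharp)^p-\kappa(\eta)^\sharp=\varepsilon.
\]
In particular, $\{g,x\}=x$. But the degree one component of $\{g,x\}$ is
$\{g_0,x\}$ with $g_0\in\K$, which is zero. This is a contradiction.
\end{proof}

Over a perfect field, no finitely generated domain of smaller dimension is a
counterexample. Indeed, its bracket is zero, so the zero map is a restricted
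structure.

\section{Counterexamples from a restricted Lie algebra}

Let $Q=\K[h,x,y,z]$ be the Poisson algebra with $z$ central and
\[
\{h,x\}=x,\qquad\{h,y\}=-y,\qquad\{x,y\}=z.
\]
This is the symmetric algebra of the oscillator Lie algebra. The element
$C=xy+hz$ is central. Evaluating on generators gives
\begin{equation}
\label{E6.0.1}\tag{E6.0.1}
\ad_h^p=\ad_h,\qquad\ad_x^p=\ad_y^p=\ad_z^p=0.
\end{equation}

\begin{lemma}
\label{lem6.1}
With respect to the generators $h,x,y,z$, we have $\Psi[C]=z^{p-1}xy$.
\end{lemma}

\begin{proof}
In $J$, put $X=(0,y\,\dd x)$, $Y=(0,x\,\dd y)$ and $N=(-z,\dd z)$. Then $N$ is
central and $[X,Y]=xyN$. The derivation $(tX+Y)^\sharp$ kills $z$ and sends
$xy$ to $(t-1)zxy$. Hence
\[
\ad_{tX+Y}^{p-1}(X)=-(t-1)^{p-2}z^{p-2}xyN
=\sum_{i=1}^{p-1}i\,t^{i-1}z^{p-2}xyN,
\]
where the second equality comes from differentiating
$(t-1)^{p-1}=\sum_{i=0}^{p-1}t^i$. Thus $\Lambda(X,Y)=-z^{p-2}xyN$, and
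$\Psi(y\,\dd x,x\,\dd y)=z^{p-1}xy$. By Lemma \ref{lem2.3}(2,3), we also have
$\Psi(z\,\dd h,h\,\dd z)=0$ and $\Psi(\dd(xy),\dd(hz))=\Lambda(xy,hz)=0$.
Adding the four terms in \eqref{E3.2.1} gives the result.
\end{proof}

Let $P=Q[u,v]$ with $u$ and $v$ central. Put
\[
f=xy+hz-uv,\qquad g=z^{p-1}xy,\qquad\fn=(h^p,x^p,y^p,z^p,u^p,v^p).
\]
The ideals $(f)$ and $\fn$ are generated by central elements, so they are
Poisson ideals. The algebra $B=P/((f)+\fn)$ is finite-dimensional.

\begin{theorem}
\label{thm6.2}
Let $A$ be either $P/(f)$ or $B$. Then $A$ is weakly restrictable, but
$(A,\Omega_A)$ has no restricted structure, and $A$ is not restrictable.
Moreover, $B$ does not embed in any restricted Poisson algebra.
\end{theorem}

\begin{proof}
By \eqref{E6.0.1} and Theorem \ref{thm3.2}, $A$ is weakly restrictable.

We first claim that $\dd g\neq0$ in $\Omega_B$. Otherwise, we would have
$\dd g\in((f)+\fn)\Omega_P+P\,\dd f$ in $\Omega_P$. Since $f^p\in\fn$, this
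would give
\[
f^{p-1}\,\dd f\wedge\dd g\in\fn\,\Omega_P^2.
\]
The coefficient of $\dd u\wedge\dd z$ in this form is $f^{p-1}xyz^{p-2}v$. Now
$f^{p-1}$ contains the monomial $hz(uv)^{p-2}$ with coefficient $\pm1$. So
$f^{p-1}xyz^{p-2}v$ contains the monomial $hxyz^{p-1}u^{p-2}v^{p-1}$, which is
not in the monomial ideal $\fn$. This proves the claim.

By Lemmas \ref{lem6.1} and \ref{lem2.3}(2,3), we have $\Psi[f]=g$. Let $w$ run
over the six variables. Each $\partial_wf$ is a variable up to sign, so
$(\partial_wf)^p\in\fn$. Applying $\nu$ to \eqref{E3.2.1} gives
\[
\sum_w\partial_wf\cdot(\dd w,0)=(0,\dd g)\quad\text{in } T(\Omega_A).
\]
Suppose that $(A,\Omega_A)$ has a restricted structure. By Proposition
\ref{pro1.4} and the relation $\dd f=0$,
\[
0=\sum_w\partial_wf\cdot(\dd w,(\dd w)^{[p]})
=\Big(0,\;\dd g+\sum_w(\partial_wf)^p(\dd w)^{[p]}\Big).
\]
Hence $\dd g\in\fn\,\Omega_A$, which contradicts the claim. By Corollary
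\ref{cor4.2}, $A$ is not restrictable.

Finally, let $\varphi$ be a Poisson homomorphism from $B$ to a restricted
Poisson algebra. Apply \eqref{E3.2.4} to the polynomial $f$ and the elements
$\varphi(w)$. It gives
\[
0=\sum_w\varphi(\partial_wf)^p\,\pp{\varphi(w)}+\varphi(g)=\varphi(g).
\]
Since $g\neq0$ in $B$ by the claim, $\varphi$ is not injective.
\end{proof}

For the last example, take a copy $Q_n=\K[h_n,x_n,y_n,z_n]$ of $Q$ for each
$n\geq0$, and put $C_n=x_ny_n+h_nz_n$. Let
\[
A_m=\K[s,w_m]\otimes Q_0\otimes\cdots\otimes Q_{m-1},
\]
with $s$ and $w_m$ central. Embed $A_m$ in $A_{m+1}$ by
\begin{equation}
\label{E6.2.1}\tag{E6.2.1}
w_m=s\,w_{m+1}+C_m.
\end{equation}
This is a Poisson homomorphism because $C_m$ is central.

\begin{theorem}
\label{thm6.3}
The Poisson algebra $A=\bigcup_mA_m$ is weakly restrictable and $\Omega_A$ is
flat, but $A$ is not restrictable.
\end{theorem}

\begin{proof}
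The first assertion follows from \eqref{E6.0.1} and Theorem \ref{thm3.2}. The
module $\Omega_A$ is the direct limit of the free modules
$A\otimes_{A_m}\Omega_{A_m}$, so it is flat.

Suppose that $A$ has a restricted structure. By \eqref{E6.2.1},
\eqref{E3.2.4} and Lemmas \ref{lem2.3} and \ref{lem6.1},
\begin{equation}
\label{E6.3.1}\tag{E6.3.1}
\pp{w_n}\equiv s^p\pp{w_{n+1}}+z_n^{p-1}x_ny_n
\pmod{(w_{n+1}^p,h_n^p,x_n^p,y_n^p,z_n^p)}.
\end{equation}
Choose $m$ with $\pp{w_0}\in A_m$. Let
$R=\K[s,h,x,y,z]/(h^p,x^p,y^p,z^p)$, and define a $\K[s]$-algebra homomorphism
$\varphi\colon A\to R$ as follows. It sends the variables of $Q_m$ to $h,x,y,z$
and the variables of every other $Q_n$ to zero. It sends $w_n$ to $s^{m-n}C$ if
$n\leq m$, and to zero if $n>m$. These values respect the relations
\eqref{E6.2.1}, and $\varphi$ kills the ideals in \eqref{E6.3.1}.

Put $b_n=\varphi(\pp{w_n})$. Then
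\[
b_n=s^pb_{n+1}\quad(n\neq m),\qquad b_m=s^pb_{m+1}+z^{p-1}xy.
\]
So $b_{m+1}\in\bigcap_js^jR=0$, and $b_0=s^{pm}z^{p-1}xy$. On the other hand,
$b_0\in\varphi(A_m)=\K[s,C]$. The automorphism of $R$ given by
$x\leftrightarrow h$ and $y\leftrightarrow z$ fixes $s$ and $C$, but it does
not fix $s^{pm}z^{p-1}xy$. This is a contradiction.
\end{proof}

\end{document}
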